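# Even-primitive vectors in all simple supermodules for GL(m|n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero we construct a basis of the $GL(m)\times GL(n)$-primitive vectors in every finite-dimensional simple $GL(m|n)$-supermodule, and in every subquotient of an induced supermodule. There is no restriction on the weights or on the degree of atypicality. This gives a subtraction-free rule for restricting any simple supermodule to the even subgroup. We also obtain a monomial basis of every simple supermodule.

## 1. Known results and what is new

We work over $\mathbb C$ and ignore parity shifts. Let $\mathfrak g=\mathfrak{gl}(m|n)$, with matrix units $E_{ab}$. Let $\mathfrak n^\pm$ be the strictly upper and lower triangular subalgebras of $\mathfrak g_{ev}=\mathfrak{gl}(m)\oplus\mathfrak{gl}(n)$.

For a dominant integral weight $\lambda=(\lambda^+|\lambda^-)$, let $K(\lambda)$ be the Kac module, $v$ its highest vector, and $L(\lambda)$ its simple quotient. The induced supermodule $H^0(\lambda)$ is the contravariant dual of $K(\lambda)$ and has socle $L(\lambda)$. Write $\operatorname{Prim}_\mu N$ for the space of vectors of weight $\mu$ in $N$ killed by $\mathfrak n^+$. Its dimension is the multiplicity in $N$ of the simple $\mathfrak g_{ev}$-module $L_{ev}(\mu)$.

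Marko [M1, Theorem 4.4] found a basis of $\operatorname{Prim}_\mu H^0(\lambda)$ when $\mu_m\ge n$ and $\lambda$ is *robust*, meaning that its consecutive entries are far apart compared with $\lambda-\mu$. These hypotheses force $\lambda$ to be typical, so that $H^0(\lambda)=L(\lambda)$. The best other results I know are the following.

- Marko [M2] gave a basis of the even-primitive vectors for every $H^0(\lambda)$ and for its largest polynomial submodule. Among simple modules, this covers the typical and the polynomial ones.
- Explicit bases of $L(\lambda)$ are known for special classes, notably essentially typical modules [P] and polynomial modules [SV, Mo2, AE]. Branching rules are known for polynomial modules [BR, LZ] and unitary modules [Sch].
- For general $\lambda$, the number $\dim\operatorname{Prim}_\mu L(\lambda)$ can be extracted from the character formulas of [Se, B, SZ, Sg], as an alternating sum.

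Theorem A below extends Marko's theorem to **all** simple modules. More strongly, it gives one basis of $\operatorname{Prim}_\mu H^0(\lambda)$ that is compatible with every submodule. To my knowledge this basis, the resulting positive branching rule, and Theorem B are new. As in Marko's basis theorems, the characteristic is zero.

Several ideas come from elsewhere. Superimposing two families of paths is the method of Rhoades and Skandera [RS]. Nguyen and Pylyavskyy [NP] combined it with a lattice condition, different from ours, to expand Temperley–Lieb immanants. Our lattice condition is related to the Yamanouchi domino tableaux of [CL], and Lemma 3 is modelled on [vL]. The cup diagrams are due to Brundan and Stroppel [BS].

## 2. The results

### Patterns and tableaux

After tensoring with a power of the Berezinian, we may assume that $\lambda$ is *normalised*:
$$\lambda^+_1\le -m,\qquad \lambda^-_n\ge0 .$$

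A *pattern* of $\lambda$ is a sequence $T=(\lambda^0,\dots,\lambda^n)$ with $\lambda^n=\lambda$. Here $\lambda^j=(\alpha^j|\beta^j)$, the vectors $\alpha^j\in\mathbb Z^m$ and $\beta^j\in\mathbb Z^j$ are weakly decreasing, and
$$\alpha^j-\alpha^{j-1}\in\{0,1\}^m,\qquad \beta^j_r\ge\beta^{j-1}_r\ge\beta^j_{r+1}\quad(r<j).$$
Put $\beta^j_r=0$ for $r>j$. Define the monomial
$$\xi_T=F_1F_2\cdots F_nv,\qquad F_j=\prod_{a=1}^{m+j-1}E_{m+j,a}^{\,\lambda^j_a-\lambda^{j-1}_a}.$$
Its weight is $\operatorname{wt}T=(\alpha^0\,|\,p_1,\dots,p_n)$, where $p_j$ is the sum of the entries of $\lambda^j$ minus that of $\lambda^{j-1}$.

A pattern is the same as a pair of semistandard tableaux with entries in $\{1,\dots,n\}$. We write boxes as (row, column) $\in\mathbb Z^2$.

- The *blue* tableau has $j$ in box $(r,s)$ if $\beta^{j-1}_r<s\le\beta^j_r$. Its shape is $\lambda^-$.
- The *red* tableau has $j$ in box $(m+\alpha^j_i,\,i)$ if $\alpha^j_i>\alpha^{j-1}_i$. Its shape is a translate of the conjugate of $\lambda^+/\alpha^0$.

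The *content* of a box is its column minus its row. To form the *word* of $T$, run through the contents in decreasing order. For each content, read first the red entries and then the blue entries, each in decreasing order. Call $T$ *lattice* if every prefix of its word contains at least as many letters $k$ as letters $k+1$, for all $k$.

### Paths and types

Consider the grid with vertices $(s,j)$, where $s\in\mathbb Z$ and $1\le j\le n$. The horizontal edge $(c-1,j)\to(c,j)$ is *edge $c$ of row $j$*. For $0\le j\le n$, the vertical edge $(s,j)\to(s,j+1)$ is *site $s$ of level $j$*. Levels $0$ and $n$ are the bottom and top boundaries.

A pattern colours the edges as follows.

- At level $j$, blue occupies the sites $\beta^j_r-r$ for $1\le r\le n$.
- At level $j$, red occupies all sites except the $m$ *holes* $h^j_i=i-m-1-\alpha^j_i$.
- A colour occupies edge $c$ of row $j$ if its tableau has an entry $j$ of content $c$.

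This is the usual encoding of a tableau by vertex-disjoint paths, once for each colour. The *diagram* $D(T)$ records only the number of colours on each edge. It determines $\operatorname{wt}T$.

Delete the edges that carry both colours. At a vertex visited by one colour, join the incoming edge to the outgoing edge. At a vertex visited by both, join the two incoming edges to each other and the two outgoing edges to each other, unless they were deleted. The result is a family of noncrossing curves that depends only on $D(T)$. Closed curves are *loops*. Curves with both ends on the top are *arcs*.

Mark a top site $\times$ if it is blue only, and $\circ$ if it is red only. The sets of empty and of doubly occupied top sites form the *core*. These data depend only on $\lambda$, and they determine $\lambda$. The crosses correspond to the atypical roots.

By Lemma 1 below, the arcs join each $\times$ to some $\circ$. The *type* $\sigma(T)$ is the weight with the same core as $\lambda$ and with crosses at the right ends of the arcs. Call $T$ *good* if $\sigma(T)=\lambda$, that is, if every cross is the right end of its arc.

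### Two projections

Let $\mathfrak g_j=\mathfrak{gl}(m|j)\subset\mathfrak g$ for $0\le j\le n$, so that $\mathfrak g_0=\mathfrak{gl}(m)$. By the Harish-Chandra isomorphism [CW, §2.2], for each polynomial $q$ there is a central element $Z_j(q)\in U(\mathfrak g_j)$ that acts on highest weight modules of highest weight $(\alpha|\beta)$ by
$$\sum_{r=1}^j q(\beta_r-r)-\sum_{i=1}^m q(i-m-1-\alpha_i).\tag{1}$$
These elements generate a commutative algebra $\Gamma$ that commutes with $\mathfrak{gl}(m)$ and preserves weights.

Evaluating (1) at the weights $\lambda^j$ gives a character $\chi_T$ of $\Gamma$. It records exactly the number of colours at each site of each level, and these numbers determine the horizontal ones. Hence
$$\chi_T=\chi_{T'}\iff D(T)=D(T').\tag{2}$$

Let $p_T$ be the projection onto the generalised eigenspace of $\chi_T$. Let $P$ be the projection onto the even-primitive vectors along the image of $\mathfrak n^-$. Define
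$$\zeta_T=p_T\xi_T,\qquad \pi_T=P\,p_T\,F_1\cdots F_nv .$$

Both projections are explicit polynomials in Casimir elements. By Lemma 4, the characters of $\Gamma$ on $K(\lambda)$ are the $\chi_{T'}$. Choose $\gamma\in\Gamma$ separating them, and put $R=\dim K(\lambda)$. On vectors of dominant weight $\mu$,
$$p_T=1-\Big(1-\prod_{c}\Big(\frac{\gamma-c}{\chi_T(\gamma)-c}\Big)^{R}\Big)^{R},\qquad P=\prod_\nu\frac{\Omega-\Omega(\nu)}{\Omega(\mu)-\Omega(\nu)}.$$
Here $c$ runs over the values $\chi_{T'}(\gamma)\ne\chi_T(\gamma)$. The element $\Omega$ is the sum of the usual quadratic Casimirs of $\mathfrak{gl}(m)$ and $\mathfrak{gl}(n)$, with eigenvalue $\Omega(\nu)$ on $L_{ev}(\nu)$. The weight $\nu$ runs over the dominant weights of $K(\lambda)$ for which $\nu-\mu$ is a nonzero sum of positive even roots.

### Statements

**Theorem A.** *Let $\lambda$ be normalised and $\mu$ dominant. Let $T$ run over the lattice patterns of $\lambda$ of weight $\mu$.*

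1. *The $\pi_T$ form a basis of $\operatorname{Prim}_\mu K(\lambda)$. For any submodules $N'\subset N\subset K(\lambda)$, those $\pi_T$ for which $L(\sigma(T))$ is a composition factor of $N/N'$ lie in $N$ and give a basis of $\operatorname{Prim}_\mu(N/N')$.*
2. *The dual basis of $\operatorname{Prim}_\mu H^0(\lambda)$ has the same property for all submodules of $H^0(\lambda)$.*
3. *If $v$ is taken to be the highest vector of $L(\lambda)\subset H^0(\lambda)$, then the $\pi_T$ with $T$ good form a basis of $\operatorname{Prim}_\mu L(\lambda)$. In particular,*
$$L(\lambda)\big|_{\mathfrak g_{ev}}\cong\bigoplus_{T\text{ good lattice pattern of }\lambda}L_{ev}(\operatorname{wt}T).$$

Marko's maps $\phi_r$ have as images the graded pieces of $L(\lambda)$ [M1, §4.3]. So part 3 also gives their rank on every space of primitive vectors.

For each dominant $\alpha\in\mathbb Z^m$, choose a set $\mathcal B(\alpha)$ of monomials in $U(\mathfrak{gl}(m))$ which, applied to a highest vector, give a basis of the simple module of highest weight $\alpha$. The classical Gelfand–Tsetlin monomials will do.

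**Theorem B.** *The monomials $b\,\xi_T$, with $T$ a good pattern of $\lambda$ and $b\in\mathcal B(\alpha^0)$, form a basis of $L(\lambda)$.*

**Example.** Take $\mathfrak{gl}(2|2)$ and $\lambda=(-2,-3|3,2)$, which has crosses at $0$ and $2$. There are two lattice patterns of weight $\mu=(-3,-4|4,3)$.

| $\lambda^1$ | $\xi_T$ | word | arcs | type |
|---|---|---|---|---|
| $(-2,-3\mid2)$ | $E_{31}E_{32}E_{43}v$ | $1211212$ | $(-1,0),(1,2)$ | $\lambda$ |
| $(-3,-3\mid3)$ | $E_{32}E_{41}v$ | $1121212$ | $(0,1),(2,3)$ | $\mu$ |

So $\operatorname{Prim}_\mu H^0(\lambda)$ has dimension two. One dimension belongs to $L(\lambda)$ and the other to the composition factor $L(\mu)$.

## 3. Combinatorics of the paths

The *cup diagram* of a weight is the unique noncrossing matching that joins each $\times$ to a $\circ$ on its left and leaves no unmatched $\circ$ between two matched sites. We use Brundan's theorem [B] in the form given in [MS, §3]. Our number line is the reflection of theirs.

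**Brundan's theorem.** *The multiplicity $[K(\kappa):L(\sigma)]$ is $1$ if $\kappa$ and $\sigma$ have the same core and every cup of $\sigma$ joins a $\times$ of $\kappa$ to a $\circ$ of $\kappa$. Otherwise it is $0$.*

A weight is normalised exactly when its holes are $\ge0$ and its blue sites are $\ge-n$. In passing from $\kappa$ to $\sigma$, crosses move only to the right. So if $\kappa$ is normalised, then so are the highest weights of all composition factors of $K(\kappa)$.

**Lemma 1.** *Let $T$ be a pattern of a normalised weight, let $D=D(T)$, and let $\ell$ be the number of loops of $D$. The arcs join each $\times$ to a $\circ$, and $\sigma(T)$ depends only on $D$; write it as $\sigma(D)$. Every normalised $\kappa$ has exactly*
$$2^{\ell}\,[K(\kappa):L(\sigma(D))]$$
*patterns with diagram $D$. When such patterns exist, the loops may be coloured independently, and the remaining colours are determined by $\kappa$.*

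*Proof.* Orient red edges forwards and blue edges backwards. By the joining rule, each curve is consistently oriented. Conversely, any orientation of the curves colours $D$ by two families of vertex-disjoint paths.

All holes are $\ge0$, so the blue bottom sites $-1,\dots,-n$ are also red. Hence every curve that meets the bottom starts there, and it ends at a $\circ$. A curve starting at a $\times$ must therefore be an arc, and every arc runs from a $\times$ to a $\circ$.

A curve that meets the top between the ends of an arc cannot reach the bottom. So the arcs form the cup diagram of $\sigma(T)$, and this weight is determined by $D$.

A pattern of $\kappa$ with diagram $D$ is thus an orientation in which the curves from the bottom go upwards and the arcs start at the crosses of $\kappa$. Such an orientation exists exactly under the condition in Brundan's theorem. Only the orientations of the loops are free. ∎

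We shall often use the following property of a semistandard skew tableau.

**(∗)** *If $k$ and $k+1$ both occur with content $c$, then $k$ occurs with content $c+1$ and $k+1$ occurs with content $c-1$.*

Indeed, the two boxes are opposite corners of a $2\times2$ square, whose other entries are forced.

The next lemma holds for pairs of tableaux in any relative position. Call a pair *opposite-lattice* if its word is a lattice word when blue is read before red in each content.

**Lemma 2.** *Let $T$ be a lattice pair. There is a set of loops of $D(T)$ with the following property. A pair with the same diagram is lattice if and only if it agrees with $T$ on all these loops. It is opposite-lattice if and only if it has the opposite colours on all of them.*

*Proof.* Fix $k$. Let $u^r_c$ and $u^b_c$ count the red and blue letters $k$ of content $c$. Let $w^r_c$ and $w^b_c$ count the letters $k+1$ in the same way. Each of these numbers is $0$ or $1$. Let $H_c$ be the number of letters $k$ minus the number of letters $k+1$ among the boxes of content greater than $c$. The lattice condition for $k$ says that, for all $c$,
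$$w^r_c\le H_c,\qquad w^r_c+w^b_c\le H_c+u^r_c .\tag{3}$$
Call $c$ *critical* if $w^r_c+w^b_c>H_c$. This notion depends only on the diagram. At a noncritical $c$, both (3) and its opposite version hold for every colouring.

Let $c$ be critical. For $T$, the inequalities (3) give $w^b_c=u^r_c=1$ and $H_c=w^r_c$.

Suppose that $w^r_c=1$. Then $w^r_{c-1}=1$ by (∗), so $1\le H_{c-1}=u^b_c$. By (∗) again, $w^b_{c-1}=1$. Thus $c-1$ is critical with $w^r_{c-1}=1$. This cannot continue forever, so $H_c=w^r_c=0$.

The second inequality at $c+1$ gives $u^b_{c+1}\le H_c=0$. Hence $u^b_c=0$ by (∗). So a critical content has $H_c=0$, and its only letters $k$ or $k+1$ are a red $k$ and a blue $k+1$.

Let $[a,b]$ be a maximal interval of critical contents. Since $b+1$ is not critical and $H_b=0$, there is no $k$ of content $b+1$. Since $a-1$ is not critical and $H_{a-1}=0$, there is no $k+1$ of content $a-1$. Therefore the rectangle with corners $(a-1,k)$ and $(b,k+1)$ has red bottom and right sides, and blue left and top sides.

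No blue path visits $(s,k)$ for $a\le s\le b$, because it could leave neither to the right nor upwards. No red path visits $(s,k+1)$ for $a-1\le s<b$, because it could enter neither from the left nor from below. So only the two named corners are shared by both colours, and the rectangle is a loop.

Now take any colouring of the same diagram and a critical $c$. The inequalities (3) hold at $c$ exactly when the $k$ is red and the $k+1$ is blue. The opposite inequalities hold exactly when these colours are exchanged. The rectangles, taken over all $k$, form the required set. ∎

**Lemma 3.** *The number of lattice patterns of $\lambda$ of weight $\mu$ equals $\dim\operatorname{Prim}_\mu K(\lambda)$.*

*Proof.* The shapes of both tableaux are determined by $\lambda$ and $\mu^+$. As a $\mathfrak g_{ev}$-module,
$$K(\lambda)=L_{ev}(\lambda)\otimes\Lambda\big((\mathbb C^m)^*\otimes\mathbb C^n\big).$$
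By Pieri's rule, the $\mathfrak{gl}(n)$-character of the multiplicity space of $\mu^+$ is the product of the Schur polynomials of the two shapes. We must show that the lattice pairs count the coefficient of $s_{\mu^-}$ in this product.

Translate the red shape so that its contents increase by $p$. Let $a_p$ be the resulting number of lattice pairs of weight $\mu^-$. Exchanging the colours on all loops preserves shapes and weight. By Lemma 2, and the same lemma with the colours exchanged, this operation is a bijection between lattice pairs and opposite-lattice pairs. The opposite reading for the shift $p$ is the ordinary reading for the shift $p-1$. Hence $a_p=a_{p-1}$.

For $p\gg0$, the whole red tableau is read before the blue one. The lattice condition is then equivalent to the usual one, in which rows are read from right to left and from top to bottom. To see this, take the subword of letters $k,k+1$. In either reading, the letters from columns containing both can be removed by successively deleting adjacent pairs $k,k+1$. Such deletions do not affect the lattice property. The remaining letters are read from right to left in both readings. The Littlewood–Richardson rule finishes the proof. ∎

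## 4. The spectrum of $\Gamma$

For $t\in\mathbb C$, let $K^t$ be the Kac module whose highest weight is obtained from $\lambda$ by subtracting $t$ from every entry of $\lambda^+$. We identify all the $K^t$ as vector spaces in the standard way, and we suppress this shift when writing weights. The action of $\mathfrak g$ is polynomial in $t$, and the vectors $\xi_T$ do not depend on $t$. Let $\chi^t_T$ be obtained from $\chi_T$ by replacing every hole $h$ by $h+t$.

Order the patterns lexicographically by $(\lambda^{n-1},\dots,\lambda^0)$.

**Lemma 4.** *For each $j$, the $\mathfrak g_j$-module $K^t$ has a filtration by Kac modules whose highest weights are weights $\lambda^j$ of patterns. The spaces $\sum_{T'\ge T}U(\mathfrak{gl}(m))\,\xi_{T'}$ form a $\Gamma$-stable filtration of $K^t$. The layer of $T$ is a simple $\mathfrak{gl}(m)$-module with highest vector $\xi_T$, and $\Gamma$ acts on it by $\chi^t_T$.*

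*Proof.* The elements $E_{m+n,a}$ with $a<m+n$ supercommute. Write their nonzero monomials as $F_\kappa=\prod_aE_{m+n,a}^{\lambda_a-\kappa_a}$. By the PBW theorem, the vectors $F_\kappa v$ generate $K^t$ over $\mathfrak g_{n-1}$.

A positive root vector of $\mathfrak g_{n-1}$ sends $F_\kappa v$ to zero or to a multiple of some $F_{\kappa'}v$ with $\kappa'>\kappa$ lexicographically. So the submodules $\sum_{\kappa'\ge\kappa}U(\mathfrak g_{n-1})F_{\kappa'}v$ form a filtration in which each layer $Q_\kappa$ is zero or a finite-dimensional highest weight module. Thus $Q_\kappa=0$ unless $\kappa$ is dominant, and in that case $Q_\kappa$ is a quotient of the Kac module of $\kappa$.

Suppose that $\kappa^-$ does not interlace $\lambda^-$. Apply the same construction to the $\mathfrak{gl}(n)$-module generated by $v$. By the classical branching rule, the layer of $\kappa^-$ vanishes. So the even part of $F_\kappa$, applied to $v$, lies in the $\mathfrak{gl}(n-1)$-module generated by the vectors with larger index. Multiply by the odd part of $F_\kappa$, which commutes with $\mathfrak{gl}(n-1)$. This gives $Q_\kappa=0$.

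The remaining $\kappa$ are exactly the possible values of $\lambda^{n-1}$. By Pieri's rule and classical branching, the dimensions of their Kac modules add up to $2^{mn}\dim L_{ev}(\lambda)=\dim K^t$. So each remaining $Q_\kappa$ is the whole Kac module. Induction on $n$, together with (1), completes the proof. ∎

For a module $N$, write $N_D$ for the generalised eigenspace of $\Gamma$ that corresponds to a diagram $D$ under (2). Write $\overline N=N/(\mathfrak n^-\cap\mathfrak{gl}(m))N$. The functor $N\mapsto\overline N$ is exact on our modules, and both $\Gamma$ and $\mathfrak{gl}(n)$ act on $\overline N$. Also, $N_D=0$ if and only if $\overline N_D=0$.

**Proposition 5.** *Let $D$ be as in Lemma 1, and let $\sigma$ be normalised. Then $\dim\overline{L(\sigma)}_D$ equals $2^\ell$ if $\sigma=\sigma(D)$, and $0$ otherwise.*

*Proof.* Let $\Delta(\sigma)$ be the actual value minus the asserted value. If $\overline{L(\sigma)}_D\neq0$, then $\sigma$ has a pattern with diagram $D$, by Lemma 4. Only finitely many $\sigma$ do, so $\Delta$ has finite support. By Lemmas 1 and 4,
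$$\sum_\sigma[K(\kappa):L(\sigma)]\,\Delta(\sigma)=0$$
for every normalised $\kappa$. If the support were nonempty, taking $\kappa$ minimal in it would give $\Delta(\kappa)=0$, a contradiction. ∎

Kac modules are multiplicity-free. So for every submodule $N\subset K(\lambda)$ we obtain
$$N=\bigoplus_{D:\ [N:L(\sigma(D))]=1}K(\lambda)_D.\tag{4}$$

*Proof of Theorem B.* Take the image in $L(\lambda)$ of the filtration of Lemma 4. By Proposition 5, the layers of patterns that are not good vanish. By Lemma 1 and Proposition 5, $\dim\overline{L(\lambda)}$ equals the number of good patterns. So every good layer survives, and it is a simple $\mathfrak{gl}(m)$-module with highest vector $\xi_T$. ∎

## 5. Deformation

Fix $\alpha=\mu^+$. In this section and the next, all patterns are patterns of $\lambda$ with $\alpha^0=\alpha$. Let $M$ be the $\mathfrak{gl}(m)$-weight space of weight $\alpha$ in $\overline{K(\lambda)}$. By Lemma 4, the images of the $\xi_T$ form a basis of $M$. We denote vectors and their images by the same symbols.

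Regard $t$ as an indeterminate, and let $\mathcal O=\mathbb C[t]_{(t)}$. The family $K^t$ gives actions of $\Gamma$ and $\mathfrak{gl}(n)$ on $M_{\mathcal O}=M\otimes\mathcal O$ and on $M\otimes\mathbb C(t)$.

Over $\mathbb C(t)$, the characters $\chi^t_T$ are pairwise distinct. Let $\eta_T$ be the component of $\xi_T$ in the eigenspace of $\chi^t_T$. By the triangularity in Lemma 4, the $\eta_T$ form an eigenbasis.

A *slot* is a triple (site, level, colour). Order the slots lexicographically, with blue before red. Write $T'\prec T$ if the first slot at which the two patterns differ is occupied in $T'$. This is a total order.

**Lemma 6.** *The vectors $\zeta_T$ lift to an $\mathcal O$-basis $\zeta_T(t)$ of $M_{\mathcal O}$ such that*
$$\zeta_T(t)\in\eta_T+\sum_{T'\prec T}\mathbb C(t)\,\eta_{T'} .$$

*Proof.* Let $\gamma$ be as in Section 2. Group the factors $x-\chi^t_T(\gamma)$ of its characteristic polynomial according to $D(T)$. The resulting products are pairwise comaximal in $\mathcal O[x]$. Hence the projection onto the span of the $\eta_{T'}$ with $D(T')=D(T)$ is a polynomial in $\gamma$ over $\mathcal O$, and it reduces to $p_T$ at $t=0$.

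Let $\zeta_T(t)$ be the image of $\xi_T$ under this projection. By Lemma 4, these vectors are unitriangular in the $\xi_T$, so they form an $\mathcal O$-basis.

Suppose that $\eta_{T'}$ occurs in $\xi_T$. We claim that $\alpha'^j\ge\alpha^j$ lexicographically for every $j$. Take a generic complex $t$. By Lemma 4, the generalised eigenspace of the centre of $U(\mathfrak g_j)$ that corresponds to $\lambda'^j$ has only $\mathfrak g_j$-weights $\le\lambda'^j$. The vector $\xi_T$ lies in the $\mathfrak g_j$-module generated by $F_{j+1}\cdots F_nv$, which has $\mathfrak g_j$-weight $\lambda^j$. This generator must have a nonzero component in that eigenspace. Thus $\lambda'^j\ge\lambda^j$, which proves the claim.

Now suppose also that $D(T')=D(T)$ and $T'\ne T$. Let $(s,j)$ be the first site and level at which the patterns differ. This edge is red only in one pattern and blue only in the other. The site $s$ is the leftmost place where the holes of level $j$ differ. Since $\alpha'^j>\alpha^j$, the hole at $s$ belongs to $T'$. So the slot $(s,j,\text{blue})$ is occupied in $T'$, and $T'\prec T$. ∎

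Label the blue diagonal of content $c$ by $d=c$, and the red diagonal of content $c$ by $d=c+\frac12$. The word of a pattern reads the diagonals in decreasing order of $d$. Put
$$z_c=c,\qquad z_{c+1/2}=c+t\qquad(c\in\mathbb Z).$$

Fix $k$ with $1\le k<n$. Let $u_d,w_d\in\{0,1\}$ count the letters $k$ and $k+1$, respectively, on diagonal $d$ of $T$. Put
$$y_d=u_d-w_{d-1},\qquad \psi_T(x)=\prod_d\Big(\frac{x-z_d+1}{x-z_d}\Big)^{y_d}.$$
By (∗),
$$u_d=1\ \Longrightarrow\ y_{d+1}\ge0.\tag{5}$$
The order of $\psi_T$ at $z_d$ is $y_{d+1}-y_d$. So (5) shows that all its poles are simple.

**Lemma 7.** *On $M\otimes\mathbb C(t)$, the operators $e=E_{m+k,m+k+1}$ and $f=E_{m+k+1,m+k}$ decompose as $e=\sum e_d$ and $f=\sum f_d$. Here $f_d\eta_T$ is a multiple of $\eta_{T'}$, where $T'$ is obtained from $T$ by changing $k$ to $k+1$ on diagonal $d$; it is zero if there is no such pattern. The operator $e_d$ makes the reverse change. Moreover,*
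$$[e_d,f_{d'}]\,\eta_T=\delta_{dd'}\big(\operatorname{Res}_{x=z_d}\psi_T\big)\,\eta_T .$$

*Proof.* These assertions are identities of rational functions of $t$. It suffices to prove them for $t=-N$, with $N$ a large integer. We reduce to the classical Gelfand–Tsetlin formulas; compare [Mo2].

For such $t$, the module $K^t$ is typical. It is the polynomial simple module of the partition $\theta$ whose first $m$ rows are $\lambda^++N$ and whose remaining rows form the conjugate of $\lambda^-$. Define partitions $\theta^j$ from the $\lambda^j$ in the same way. In this proof, primes on partitions denote conjugation.

By Schur–Sergeev duality [BR; CW, §3.2],
$$K^t=\operatorname{Hom}_{S_{|\theta|}}\big(S^\theta,(\mathbb C^{m|n})^{\otimes|\theta|}\big).$$
Put $a=|\theta^0|$ and $b=|\theta|-a$. Taking the multiplicity space of $\theta^0$ and twisting by the sign representation gives
$$M\cong\operatorname{Hom}_{S_a\times S_b}\big(S^{\theta'},\,S^{(\theta^0)'}\otimes(\mathbb C^n)^{\otimes b}\big).$$
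Within a weight space, the line of $T$ is the one on which $S_{|\theta^j|}$ has type $(\theta^j)'$ for every $j$.

Take $l$ large. Ordinary Schur–Weyl duality identifies the same $\mathfrak{gl}(n)$-module with the $\mathfrak{gl}(l)$-multiplicity space of $(\theta^0)'$ in the simple $\mathfrak{gl}(l+n)$-module of $\theta'$. It identifies the same lines with the Gelfand–Tsetlin lines.

Put $Q_j(x)=\prod_{i=1}^{l+j}\big(x-(\theta^j)'_i+i\big)$. By the Gelfand–Tsetlin formulas [Mo1, Theorem 2.1], in a suitable normalisation:

- $f$ moves one root $z$ of $Q_k$ to $z-1$, with coefficient $Q_{k-1}(z)/\dot Q_k(z)$;
- $e$ moves one root $z$ of $Q_k$ to $z+1$, with coefficient $-Q_{k+1}(z)/\dot Q_k(z)$.

The dot denotes the derivative. This gives the decompositions of $e$ and $f$.

Consider the two moves between $z-1$ and $z$. Multiplying their coefficients shows that their commutator acts by
$$\operatorname{Res}_{x=z}\frac{Q_{k-1}(x)\,Q_{k+1}(x-1)}{Q_k(x)\,Q_k(x-1)} .$$
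If neither move is possible, interlacing makes the fraction regular at $z$, so the formula still holds. Telescoping over the boxes with entries $k$ and $k+1$ shows that the fraction is $\psi_T(x-m)$. Diagonal $d$ has content $z_d+m$ in $\theta'$. This proves the case $d=d'$.

Finally, $[e,f]$ is diagonal, and different ordered pairs $d\ne d'$ change a pattern in different ways. Hence $[e_d,f_{d'}]=0$ for $d\ne d'$. ∎

## 6. Straightening

The eigenvectors $\eta_T$ may have poles at $t=0$. The main step is to construct, for each non-lattice pattern, an action of $\mathfrak{sl}_2$ that survives at $t=0$.

**Proposition 8.** *Suppose that $T$ has dominant weight and is not lattice. Then, for some $k$,*
$$\zeta_T\in E_{m+k+1,m+k}M+\operatorname{span}\{\zeta_{T'}:T'\prec T\}.$$

*Proof.* Choose $k$ for which the lattice condition fails.

**Step 1: choosing a cut.** We find $d\in\frac12\mathbb Z$ such that

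- (a) $\sum_{d'\ge d}y_{d'}=-1$;
- (b) $y_d\ge0$ and $y_{d+1/2}\ge0$;
- (c) $d\in\mathbb Z$ or $y_{d-1/2}=1$.

Put
$$G(a)=\sum_{d'\ge a}u_{d'}-\sum_{d'\ge a-1/2}w_{d'}.$$
The lattice condition for $k$ says that $G\ge0$ everywhere. Dominance of the weight gives $G(a)\ge0$ for $a\ll0$. Let $a$ be smallest with $G(a)<0$. Since
$$0\le G(a-\tfrac12)=G(a)+u_{a-1/2}-w_{a-1},$$
we have $G(a)=-1$, $u_{a-1/2}=1$ and $w_{a-1}=0$.

It follows that $\sum_{d'\ge a}y_{d'}=G(a)-w_{a-1}=-1$, that $y_a\ge0$, and that $y_{a-1/2}\ge0$. By (5), also $y_{a+1/2}\ge0$. If $a\in\mathbb Z$ or $y_{a-1/2}=1$, take $d=a$. Otherwise $y_{a-1/2}=0$, and we take $d=a-\frac12\in\mathbb Z$.

**Step 2: tails.** For a diagonal $d'$, let $\varsigma(d')$ be the slot $(\lfloor d'\rfloor-1,\ k,\ \text{colour of }d')$. These slots increase with $d'$. Changing $k$ to $k+1$ on diagonal $d'$ fills $\varsigma(d')$, empties $\varsigma(d'+1)$, and changes no other slot.

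The *tail* of a pattern is its restriction to the slots before $\varsigma(d)$. Tails are ordered by the same rule as patterns. For $d'\ge d$, the operators $e_{d'}$ and $f_{d'}$ preserve tails. For $d'<d$, the operator $f_{d'}$ makes the tail strictly smaller.

Let $A$ be the set of patterns with the same tail as $T$. We claim that every pattern in $A$ has the same numbers $y_{d'}$ as $T$ for $d'<d$, and satisfies (b).

By conservation of paths, the occupation of edge $c$ of row $j$ by a colour is determined by that colour's sites $\le c-1$ at levels $j-1$ and $j$. So the tail determines $u_{d'}$ and $w_{d'-1}$ for $d'<d$. This proves the first assertion.

Put $c_0=\lfloor d\rfloor$, and let $d'$ be either diagonal of content $c_0$. If $w_{d'-1}=1$, then a path of the same colour through $(c_0-1,k)$ must leave to the right. So $y_{d'}=-1$ holds exactly when $w_{d'-1}=1$ and this colour does not visit $(c_0-1,k)$. Both conditions are determined by the slots before $(c_0-1,k,\text{blue})$, and hence by the tail.

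This proves (b) on $A$ if $d\in\mathbb Z$, and it proves $y_d\ge0$ in all cases. If $d\notin\mathbb Z$, then (c) gives $u_{d-1/2}=1$ throughout $A$, and (5) gives $y_{d+1/2}\ge0$. The claim follows.

**Step 3: a modified raising operator.** Put
$$\varphi(x)=\prod_{d'<d}\Big(\frac{x-z_{d'}+1}{x-z_{d'}}\Big)^{y_{d'}}.$$
This function is the same for all patterns in $A$. Over $\mathbb C(t)$, it is regular and nonzero at every $z_{d'}$ with $d'\ge d$. We claim that
$$e'=\sum_{d'\ge d}\varphi(z_{d'})^{-1}e_{d'}$$
preserves $M_{\mathcal O}$.

For an integer $c$, consider the local ring $R_c=\mathcal O[x]/((x-c)(x-c-t))$. Suppose that $c\ge c_0$. The factors of $\varphi$ with $\lfloor d'\rfloor<c_0$ are units of $R_c$. If $d\notin\mathbb Z$, there is one more factor. By (c), its inverse is $(x-c_0)/(x-c_0+1)$, which lies in $R_c$ and vanishes at $z_{c_0}$. Thus $1/\varphi$ defines an element of $R_c$.

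The ideals defining the $R_c$ are pairwise comaximal, and only finitely many contents occur in our shapes. Choose $g\in\mathcal O[x]$ whose image in $R_c$, for each of these contents, is $1/\varphi$ if $c\ge c_0$ and $0$ if $c<c_0$. On all diagonals that occur, we then have $g(z_{d'})=\varphi(z_{d'})^{-1}$ for $d'\ge d$ and $g(z_{d'})=0$ for $d'<d$.

Let $C=Z_k\big(x(x+1)/2\big)$. Formula (1) gives $[C,e_{d'}]=z_{d'}e_{d'}$. Hence $e'=g(\operatorname{ad}C)(e)$, which preserves $M_{\mathcal O}$.

**Step 4: the $\mathfrak{sl}_2$-action.** Let $B$ be the set of patterns whose tail is smaller than that of $T$. Both $B$ and $A\cup B$ are initial segments for $\prec$. By Lemma 6, the $\mathcal O$-span of the $\zeta_{T'}(t)$ over either set is the intersection of $M_{\mathcal O}$ with the span of the corresponding $\eta_{T'}$. By Steps 2 and 3, both spans are stable under $f$ and $e'$.

Let $W_{\mathcal O}$ be their quotient. It has basis $\zeta_{T'}(t)$ for $T'\in A$. On $W_{\mathcal O}\otimes\mathbb C(t)$, the operator $f$ acts as $\sum_{d'\ge d}f_{d'}$. By Lemma 7 and the simplicity of the poles, $h=[e',f]$ acts on $\eta_{T'}$ by
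$$\sum_{d'\ge d}\operatorname{Res}_{x=z_{d'}}\frac{\psi_{T'}}{\varphi}.$$

The function $\psi_{T'}/\varphi$ is the product of the factors of $\psi_{T'}$ with $d'\ge d$. Its only other possible poles are $z_{d-1}$ and $z_{d-1/2}$, and (b) excludes them. So the displayed sum is the sum of all its finite residues. This is the coefficient of $x^{-1}$ at infinity, and therefore
$$h\,\eta_{T'}=\Big(\sum_{d'\ge d}y_{d'}(T')\Big)\eta_{T'}.$$

For $d'\ge d$, the move $f_{d'}$ lowers each of $y_{d'}$ and $y_{d'+1}$ by one, and $e_{d'}$ does the reverse. Hence $[h,e']=2e'$ and $[h,f]=-2f$.

All three operators preserve $W_{\mathcal O}$. So $W=W_{\mathcal O}/tW_{\mathcal O}$ is a finite-dimensional $\mathfrak{sl}_2(\mathbb C)$-module, and $h$ is diagonalisable on it. By Lemma 6, $h$ is triangular in the basis $\zeta_{T'}$. By (a), its diagonal entry at $T$ is $-1$. Thus $h$ has an eigenvector of the form
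$$\zeta_T+\sum_{T'\in A,\ T'\prec T}c_{T'}\zeta_{T'}$$
with eigenvalue $-1$. In a finite-dimensional $\mathfrak{sl}_2$-module, every vector of negative weight lies in the image of $f$. Lifting this relation to $M$ adds only terms $\zeta_{T'}$ with $T'\in B$, and these satisfy $T'\prec T$. ∎

## 7. Proof of Theorem A

The projection $P$ identifies $\operatorname{Prim}_\mu K(\lambda)$ with $(K(\lambda)/\mathfrak n^-K(\lambda))_\mu$. The latter is the $\mu^-$-weight space of
$$M\Big/\sum_kE_{m+k+1,m+k}M .$$
The $\zeta_T$ form a weight basis of $M$. Take weight components in Proposition 8 and use induction along $\prec$. This shows that the $\zeta_T$ with $T$ lattice of weight $\mu$ span that weight space. By Lemma 3, they form a basis of it. So the corresponding $\pi_T$ form a basis of $\operatorname{Prim}_\mu K(\lambda)$.

Let $N\subset K(\lambda)$ be a submodule with $L(\sigma(T))$ as a composition factor. By (4) we have $\zeta_T\in N$, and therefore
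$$\pi_T\in N.\tag{6}$$

For a normalised $\sigma$, let $c_\sigma$ be the number of good lattice patterns of $\sigma$ of weight $\mu$. Apply the basis statement to $K(\sigma)$, and apply (6) to its maximal submodule. This gives
$$\dim\operatorname{Prim}_\mu L(\sigma)\le c_\sigma .\tag{7}$$

Suppose that $L(\sigma)$ is a composition factor of $K(\lambda)$. By Lemma 1, recolouring arcs while keeping the loops unchanged is a bijection from the good patterns of $\sigma$ to the patterns of $\lambda$ of type $\sigma$. It preserves the weight, and by Lemma 2 it preserves the lattice property in both directions. So $\lambda$ has exactly $c_\sigma$ lattice patterns of weight $\mu$ and type $\sigma$.

Summing (7) over the composition factors of $K(\lambda)$ gives
$$\dim\operatorname{Prim}_\mu K(\lambda)=\sum_\sigma\dim\operatorname{Prim}_\mu L(\sigma)\le\sum_\sigma c_\sigma=\dim\operatorname{Prim}_\mu K(\lambda).$$
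Hence (7) is an equality for every factor. For any submodule $N$, the independent vectors supplied by (6) are therefore exactly $\dim\operatorname{Prim}_\mu N$ in number, and so they form a basis. Since $\operatorname{Prim}_\mu$ is exact, part 1 follows. Part 3 is the case in which $N=K(\lambda)$ and $N'$ is the maximal submodule.

Finally, contravariant duality identifies $\operatorname{Prim}_\mu H^0(\lambda)$ with the dual of $(K(\lambda)/\mathfrak n^-K(\lambda))_\mu\cong\operatorname{Prim}_\mu K(\lambda)$. Every submodule of $H^0(\lambda)$ is the annihilator $N^\perp$ of a submodule $N\subset K(\lambda)$. Its composition factors are those of $K(\lambda)/N$, and $\operatorname{Prim}_\mu N^\perp$ is the annihilator of $\operatorname{Prim}_\mu N$. By part 1, this annihilator is spanned by the dual basis vectors whose types do not occur in $N$. This proves part 2. ∎

## References

- [AE] I. Ahmad, P. Enugandla, *FFLV bases for covariant representations of gl(m|n)*, arXiv:2607.11133.
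- [B] J. Brundan, *Kazhdan–Lusztig polynomials and character formulae for the Lie superalgebra gl(m|n)*, J. Amer. Math. Soc. 16 (2003).
- [BR] A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987).
- [BS] J. Brundan, C. Stroppel, *Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup*, J. Eur. Math. Soc. 14 (2012).
- [CL] C. Carré, B. Leclerc, *Splitting the square of a Schur function into its symmetric and antisymmetric parts*, J. Algebraic Combin. 4 (1995).
- [CW] S.-J. Cheng, W. Wang, *Dualities and Representations of Lie Superalgebras*, Amer. Math. Soc., 2012.
- [vL] M. van Leeuwen, *Some bijective correspondences involving domino tableaux*, Electron. J. Combin. 7 (2000), R35.
- [LZ] S. T. Lee, R. Zhang, *Branching algebras for the general linear Lie superalgebra*, arXiv:2403.11393.
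- [M1] F. Marko, *Primitive vectors in induced supermodules for general linear supergroups*, arXiv:1309.3801.
- [M2] F. Marko, *Even-primitive vectors in induced supermodules for general linear supergroups and in costandard supermodules for Schur superalgebras*, arXiv:1608.08989.
- [Mo1] A. Molev, *Weight bases of Gelfand–Tsetlin type for representations of classical Lie algebras*, arXiv:math/9909034.
- [Mo2] A. Molev, *Combinatorial bases for covariant representations of the Lie superalgebra gl(m|n)*, Bull. Inst. Math. Acad. Sin. 6 (2011).
- [MS] I. Musson, V. Serganova, *Combinatorics of character formulas for the Lie superalgebra gl(m,n)*, arXiv:1104.1668.
- [NP] S. Nguyen, P. Pylyavskyy, *Temperley–Lieb crystals*, arXiv:2402.18716.
- [P] T. Palev, *Essentially generic representations of the Lie superalgebras gl(n/m) in the Gel'fand–Tsetlin basis*, Funct. Anal. Appl. 23 (1989).
- [RS] B. Rhoades, M. Skandera, *Temperley–Lieb immanants*, Ann. Comb. 9 (2005).
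- [Sch] S. Schmidt, *Unitary branching for sl(m|n), osp(m|2n) and F(4)*, arXiv:2609.20332.
- [Se] V. Serganova, *Kazhdan–Lusztig polynomials and character formula for the Lie superalgebra gl(m|n)*, Selecta Math. 2 (1996).
- [Sg] A. N. Sergeev, *Euler characters for general linear Lie superalgebra*, arXiv:2607.01782.
- [SV] N. Stoilova, J. Van der Jeugt, *Gel'fand–Zetlin basis and Clebsch–Gordan coefficients for covariant representations of the Lie superalgebra gl(m|n)*, arXiv:1004.2381.
- [SZ] Y. Su, R. B. Zhang, *Character and dimension formulae for general linear superalgebra*, Adv. Math. 211 (2007).
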